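\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\sN}{\mathcal N}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sH}{\mathcal H}
\newcommand{\sT}{\mathcal T}
\newcommand{\sE}{\mathcal E}
\newcommand{\Law}{\mathcal L}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[Weighted depths and the weighted height]{Sharp limit laws for weighted
depths and the weighted height in random binary search trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aguech, Amri and Sulzbach found three regimes for the weighted depth of a node
in a random binary search tree, that is, for the sum of the keys between the
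node and the root. We replace their limit laws by one approximation, by a
Poisson variable and an independent difference of Dickman variables. It holds
for all labels, in total variation, and its rate $(\log n)^{-1/2}$ is optimal.
We also find the exact order of the error in the normal approximation, which
reveals a fourth regime. For the largest weighted depth, of which only the
first order was known, we obtain the mean
$4.311\ldots\log n-5.264\ldots\log\log n+O(1)$, Gaussian fluctuations of
variance $\log\log n$, and the limit laws of the bounded remainder. Finally, we
prove one conjecture of these authors and disprove another.
\end{abstract}

\maketitle

\section{Introduction}

A binary search tree stores a list of distinct numbers, called keys or labels.
The first key is placed at the root. The smaller keys and the larger keys, in
their order of arrival, recursively form its left and right subtree. The depth
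of a node measures the cost of finding its key, and the height measures the
cost of the worst search. Both are well understood when the keys arrive in
random order.

The weighted depth of a node is the sum of the keys on its path to the root,
both ends included. Aguech, Lasmar and Mahmoud \cite{ALM} introduced it and
treated the two extreme paths. Kuba and Panholzer \cite{KP} considered
increasing trees, and Broutin and Devroye \cite{BD} studied heights under
random edge weights. The work closest to ours is that of Aguech, Amri and
Sulzbach \cite{AAS}. They proved limit laws, without rates, for the node with
label $k$ in a tree of size $n$, treating labels above and below
$n/\sqrt{\log n}$ separately. They also found the first order of the largest
weighted depth, which we call the weighted height.

In this paper we sharpen both results. For a given label, we approximate the
joint law of depth and weighted depth in total variation, over the whole range
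$1\le k\le n$ and with matching upper and lower bounds on the error. For the
weighted height, we identify all terms down to those of constant order. It
turns out to differ from the height in the second term of its mean and in
having unbounded variance.

\section{Preliminaries}

We write $\Law(X)$ for the law of $X$, $\Po_t$ for the Poisson law with mean
$t$, $\sN$ for a standard normal variable, and $[x]=\lfloor x+1/2\rfloor$. For a
signed measure $\nu$, let $\|\nu\|$ be the total mass of $|\nu|$. We put
$\dtv(\nu,\nu')=\|\nu-\nu'\|/2$ and use the same notation for random variables.
Asymptotic statements refer to $n\to\infty$ and are uniform in $k$. The letter
$C$ denotes constants independent of $k$ and $n$.

A Dickman variable $\sY$ is the sum of the points of a Poisson process on
$(0,1)$ with intensity $dx/x$. It has mean $1$, variance $1/2$ and finite
moments. Its density is at most $1$ and non-increasing on $(0,\infty)$; see
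\cite{ABT,HT}. Hence
\begin{equation}\label{dick}
\dtv(\sY,\sY+y)\le |y|,\qquad
|\E e^{it\sY}|=\exp\Big(-\int_0^{|t|}\frac{1-\cos x}{x}\,dx\Big)
\ge\frac{1}{C(1+|t|)} .
\end{equation}

\subsection{Depths and weighted depths}
In the \emph{permutation model}, the keys are $1,\dots,n$ in uniformly random
order. Let $D_k(n)$ and $W_k(n)$ be the depth and the weighted depth of the key
$k$, and set
\[
S_k(n)=W_k(n)-k(D_k(n)+1),\qquad \lambda=\log(k(n-k+1)),\qquad
\alpha=\frac{k-1}{n-1}.
\]
Note that $\log n\le\lambda\le2\log n$. The depth is asymptotically normal
\cite{DN} and close to Poisson in total variation \cite{GS}. By \cite{AAS}, the
mean and variance of $W_k(n)$ are asymptotic to
\[
\mu=k\lambda+n\qquad\text{and}\qquad\sigma^2=k^2\lambda+n^2/2 .
\]
Theorem 1 there shows $\E|W_k(n)-kD_k(n)|=o(\sigma)$ for
$k=\omega(n/\sqrt{\log n})$, so that $W_k(n)$ is asymptotically normal.
Theorem 2 there shows that, for $k=O(n/\sqrt{\log n})$, the standardized depth
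and $S_k(n)/n$ converge weakly to independent $\sN$ and $\sY$.

The variable $W_1(n)$ is a weighted sum of independent indicators. For such
sums, sharp rates of Dickman approximation are known in total variation
\cite{BT} and in the Kolmogorov distance \cite{BS}. These results concern the
sum alone, not its joint law with the number of terms.

\subsection{The height}
Let $h(\sT)$ be the number of nodes on a longest path from the root of $\sT$,
and let $h_n$ be its value for a random binary search tree of size $n$. Let
$c=4.311\ldots$ be the larger root of $c\log(2e/c)=1$, and put
\[
\theta=\log(c/2)=\frac{c-1}{c},\qquad \beta=\frac{3}{2\theta}=1.953\ldots,
\qquad a(x)=c\log x-\beta\log\log x\quad(x\ge3),
\]
with $a(x)=0$ for $x<3$. The function $a$ is non-decreasing, and
$a(y)-a(x)\le c\log(y/x)$ for $3\le x\le y$.

We use two results on the height. Reed \cite{Re} proved $\E h_n=a(n)+O(1)$, and
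Drmota \cite{Dr} proved that all absolute central moments are bounded. Thus
\begin{equation}\label{reed}
\sup_n\E|h_n-a(n)|^p<\infty\qquad\text{for all }p\ge1 .
\end{equation}
Corre \cite[Theorem 2.6]{Co} proved that there is a random variable
$Z\in(0,\infty)$, a constant multiple of the limit of the derivative martingale
of the tree, such that
\begin{equation}\label{corre}
\sup_{j\in\mathbb Z}|\Pb(h_n\le j)-\psi(j-a(n))|\to0,\qquad
\psi(y)=\E\exp(-Ze^{-\theta y}).
\end{equation}
Decompose the tree at the root and let $j-a(n)\to y$ in \eqref{corre}. This
gives $\psi(y)=\E[\psi(y-1-c\log U)\psi(y-1-c\log(1-U))]$ with $U$ uniform on
$[0,1]$. Equivalently, with copies $Z',Z''$ of $Z$ such that $U,Z',Z''$ are
independent,
\begin{equation}\label{fix}
\Law(Z)=\Law\big(e^\theta(U^{c-1}Z'+(1-U)^{c-1}Z'')\big).
\end{equation}

\subsection{The i.i.d.\ model}
Here the keys are the first $n$ terms of a sequence $U_1,U_2,\dots$ of
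independent uniform variables on $[0,1]$. The whole sequence defines an
infinite tree. Let $\sH_n$ be the largest weighted depth in the tree of size
$n$. It is the supremum of the weighted silhouette of \cite{AAS}, and Theorem 3
there states that $\sH_n/\log n\to c$ in probability.

Let $1-\epsilon_1<1-\epsilon_2<\cdots$ be the labels on the rightmost path of
the infinite tree, and let $\epsilon_0=1$. The ratios
$\epsilon_i/\epsilon_{i-1}$ are independent and uniform, so
$(\epsilon_i)_{i\ge1}$ is a Poisson process on $(0,1)$ with intensity $dx/x$.
In particular,
\[
N_n=\#\{i\ge1:\epsilon_i>1/\log n\}
\]
is Poisson with mean $\log\log n$.

\section{Main results}

Theorems \ref{thm:all} and \ref{thm:normal} concern a node with a given label.
Theorem \ref{thm:height} concerns the maximum over all nodes.

\subsection{Results in the permutation model}
Let $\sY_\alpha=(1-\alpha)\sY-\alpha\sY'$, where $\sY'$ is an independent copy
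of $\sY$, and let $p_\alpha$ be its density. Define
\[
q_\alpha(s)=\int_{-\alpha}^{1-\alpha}\frac{p_\alpha(s-x)-p_\alpha(s)}{|x|}\,dx,
\qquad \kappa(\alpha)=\int_{\mathbb R}|q_\alpha(s)|\,ds .
\]

\begin{theorem}[Weighted depths of all nodes]\label{thm:all}
Write $D=D_k(n)$ and $S=S_k(n)$. Uniformly in $1\le k\le n$,
\begin{equation}\label{main1}
\dtv\big(\Law(D,S),\,\Po_\lambda\otimes\Law([(n-1)\sY_\alpha])\big)
=\Theta\big((\log n)^{-1/2}\big)
\end{equation}
and
\begin{equation}\label{main2}
\dtv\big(\Law(D,S),\,\Law(D)\otimes\Law(S)\big)
=\frac{\kappa(\alpha)}{\sqrt{2\pi\lambda}}
+O\Big(\frac{\log\log n}{\log n}\Big).
\end{equation}
The function $\kappa$ is bounded away from $0$ and $\infty$ on $[0,1]$, and
every product law is at distance $\Omega((\log n)^{-1/2})$ from $\Law(D,S)$.
\end{theorem}

In particular, if $k/n\to t\in[0,1]$, then, in distribution,
\[
\Big(\frac{D_k(n)-\lambda}{\sqrt\lambda},\frac{W_k(n)-kD_k(n)}{n}\Big)
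\to(\sN,\;t+\sY_t),
\]
with independent components. For $t=0$ this extends the Dickman limit of
\cite{AAS} to all $k=o(n)$. For $t>0$ it identifies the term that was only
shown to be negligible there.

\begin{theorem}[Normal approximation]\label{thm:normal}
Uniformly in $1\le k\le n$,
\[
\dtv\big(W_k(n),[\mu+\sigma\sN]\big)
=\Theta\Big(\frac kn+\Big(\frac n\sigma\Big)^3\Big).
\]
Hence this distance tends to zero if and only if $k=\omega(n/\sqrt{\log n})$
and $k=o(n)$. Its minimum over $k$ has order $(\log n)^{-3/8}$, which is reached
for $k=\Theta(n(\log n)^{-3/8})$.
\end{theorem}

\subsection{Results in the i.i.d.\ model}\label{sec:limit}
We first construct the limit of the remainder term. Take a Poisson process on
$(0,\infty)$ with intensity $ds/s$. Let $s_0<s_{-1}<\cdots$ be its points above
$1$, and let $s_1$ be its largest point below $1$. The \emph{initial cells} are
the intervals $J_i=(s_i,s_{i-1})$, $i\le1$, with levels $d(J_i)=i$, and
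$J_*=(0,s_1)$, with level $1$. They form generation $0$. Each cell $J$ is cut
at an independent uniform point into two cells of the next generation, both of
level $d(J)+1$.

By \eqref{fix} and Kolmogorov's extension theorem, there are variables $Z_J$
with the following two properties. For each $K$, the $Z_J$ of generation $K$
are independent copies of $Z$, independent of the cells of generations at most
$K$. Moreover, the mass
\[
M(J)=e^{\theta d(J)}|J|^{c-1}Z_J
\]
of a cell is the sum of the masses of its two parts. Thus $M$ extends to a
measure on the set of \emph{rays}, that is, of nested sequences consisting of
one cell from each generation. The squared lengths of the cells of generation
$K$ within an initial cell $J$ have conditional expected sum $(2/3)^K|J|^2$.
Hence their maximal length tends to zero, and each ray shrinks to a point.

Given all this, let $\{(\omega_j,y_j)\}$ be a Poisson process with intensity
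$M(d\omega)\,\theta e^{-\theta y}dy$. Let $t_j$ be the point to which the ray
$\omega_j$ shrinks, and put
\[
G_\tau=\sup_j\big(\lceil\tau+y_j\rceil-c\,t_j\big),\qquad 0\le\tau\le1 .
\]

\begin{theorem}[Weighted height]\label{thm:height}
Let $b_n=c\log n-(c+\beta)\log\log n$.
\begin{enumerate}
\item[(i)] The sequence $\sH_n-b_n-N_n$ is bounded in $L_p$ for every $p\ge1$.
Consequently,
\[
\E\sH_n=c\log n-(c+\beta-1)\log\log n+O(1),\qquad \Var\sH_n\sim\log\log n,
\]
and $(\sH_n-\E\sH_n)/\sqrt{\log\log n}\to\sN$ in distribution.
\item[(ii)] Along any subsequence with $b_n-\lfloor b_n\rfloor\to\tau$, in
distribution and with all moments,
\[
\Big(\frac{N_n-\log\log n}{\sqrt{\log\log n}},\;
\sH_n-N_n-\lfloor b_n\rfloor\Big)\to(\sN,\;G_\tau-\sY),
\]
where $\sN$, $G_\tau$ and $\sY$ are independent.
\end{enumerate}
\end{theorem}

\textbf{Conclusions.} The three regimes of \cite{AAS} arise from a single
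approximation, of $W_k(n)$ by $k$ times a Poisson variable plus an independent
term of order $n$. In total variation, the regime of large labels splits in
two. For $k=\Theta(n)$ the central limit theorem holds, but $W_k(n)$ is not
asymptotically equidistributed modulo $k$, and the normal approximation fails
in total variation. The weighted height is attained among the keys within
$O(1/\log n)$ of $1$. The number $N_n$ of steps needed to reach these keys
causes its Gaussian fluctuations.

\subsection{Further results and remarks}\hfill

\medskip\textbf{Model comparison.} Replace each $U_i$ by its rank, as in
\cite{AAS}. Then $\sH_n$ and $\max_kW_k(n)/n$ differ by at most
$h_n\max_{i\le n}|U_i-\operatorname{rank}(U_i)/n|$, which tends to zero in
every $L_p$. So Theorem \ref{thm:height} also holds for $\max_kW_k(n)/n$.

\medskip\textbf{Subsequences.} The parameter $\tau$ is inherited from the
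lattice effect in \eqref{corre}. Part (ii) describes all subsequential limits.
We do not decide whether the law of $G_\tau-\tau$ varies with $\tau$.

\medskip\textbf{The limit of the weighted silhouette.} Let $f_t$ be the density
of $\Xi(t)$, where $\Xi$ is the random distribution function of
\cite[Theorem 3]{AAS}. The following was conjectured in
\cite[Section 4.2]{AAS}, and shown there for $t\le1/4$ and for some further
rational $t$.

\begin{proposition}\label{prop:curv}
The density $f_t$ is convex for $0<t\le1/3$ and concave for $1/3\le t<1/2$.
\end{proposition}

\textbf{Random recursive trees.} In a random recursive tree, node $n+1$ is
attached to a uniformly chosen node among $1,\dots,n$. Let $\mathcal Q_n$ be
the sum of the weighted depths of the first $n$ nodes. In
\cite[Section 3.3]{AAS}, its standard deviation is stated to be of order $n^2$,
and $n^{-2}\mathcal Q_n$ is conjectured to have a non-trivial limit law. This
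is not the case.

\begin{proposition}\label{prop:rrt}
We have $\E\mathcal Q_n=n^2$ and $\Var\mathcal Q_n\sim n^3/2$. In particular,
$n^{-2}\mathcal Q_n\to1$ in $L_2$.
\end{proposition}

\textbf{Outline.} Section \ref{sec:depth} proves Theorems \ref{thm:all} and
\ref{thm:normal}. It combines the record representation of \cite{DN}, the
scale-invariant Poisson process \cite{ABT} and the Stein--Chen method
\cite{BHJ}. Section \ref{sec:height} proves Theorem \ref{thm:height} by
applying \eqref{reed} and \eqref{corre} to the subtrees along the rightmost
path. The description of the limit by a Poisson process with random intensity
follows the usual pattern for extremes of branching random walks; compare
\cite{Ai}. Section \ref{sec:conj} proves the two propositions.

\section{Proofs}

\subsection{Weighted depths of labelled nodes}\label{sec:depth}
Put $l=k-1$, $r=n-k$ and $m=\lfloor\sqrt n\rfloor$. Let $\Pi$ be a Poisson
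process on $[-l,r]$ with intensity $dx/|x|$, and let $\Sigma$ be the sum of its
points. Then $\Law(\Sigma)=\Law((n-1)\sY_\alpha)$. By \eqref{dick},
\begin{equation}\label{shift}
\|p_\alpha(\cdot-y)-p_\alpha\|_1\le4|y| .
\end{equation}
Let $\nu$ be the restriction of the intensity of $\Pi$ to $\{|x|>m\}$, and let
$P$ be the number of points of $\Pi$ in this set. Its mean $\lambda_1=\|\nu\|$
satisfies $\lambda_1\le\lambda$ and $\lambda_1=\Theta(\log n)$.

Reflecting the keys exchanges $l$ and $r$ and changes the sign of $S$. In the
proof of Theorem \ref{thm:all} we therefore assume $r\ge l$, and we take $n$ so
large that $r>m$.

\subsubsection{Reduction to a Poisson process}

\begin{lemma}\label{lem:dec}
There is a coupling with an integer-valued pair $(D_0,S_0)$, independent of
$\Pi$, such that, with probability $1-O(n^{-1/2}\log n)$,
\begin{equation}\label{dec}
D=D_0+P,\qquad S=S_0+\sum_{x\in\Pi,\,|x|>m}\sgn(x)\lceil|x|\rceil .
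\end{equation}
Moreover, $\E|S_0|\le2m$, and $D_0$ can be coupled with a variable $P_0$ of law
$\Po_{\lambda-\lambda_1}$ so that $\E|D_0-P_0|=O(1)$.
\end{lemma}

\begin{proof}
Insert the key $k+j$ at time $T_j$, where $T_{-l},\dots,T_r$ are independent
standard exponential variables. For $j\neq0$, let $B_j$ be the event that $T_j$
is the smallest of the $T_i$ with $i$ between $0$ (excluded) and $j$
(included). These record events are independent, with $\Pb(B_j)=1/|j|$. The key
$k+j$ is an ancestor of $k$ exactly on $A_j=B_j\cap\{T_j<T_0\}$, which has
probability $1/(|j|+1)$. Thus $(D,S)=\sum_{j\ne0}(1,j)\mathbf 1_{A_j}$.

Let $\zeta=\min_{1\le j\le m}T_j$. By lack of memory, $\zeta$ is independent of
$(T_j-\zeta)_{1\le j\le m}$. For $1\le j\le m$ put
$\tilde A_j=B_j\cap\{T_j-\zeta<T_0\}$. Define $\tilde A_{-j}$ in the same way
from the left side if $l>m$, and put $\tilde A_{-j}=A_{-j}$ for $1\le j\le l$
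otherwise. Let
\[
(D_0,S_0)=\sum_{0<|j|\le m}(1,j)\mathbf 1_{\tilde A_j}.
\]
The events $B_j$, $j>m$, depend only on $\zeta$ and $(T_j)_{j>m}$, and likewise
on the left. Hence $(D_0,S_0)$ is independent of $(B_j)_{|j|>m}$.

We have $A_j\subset\tilde A_j\subset B_j$. Since $T_0$ has density at most $1$,
\[
\Pb(\tilde A_j\setminus A_j)\le\E[\zeta\mathbf 1_{B_j}]=\frac1{jm},
\qquad 1\le j\le m .
\]
Also, $A_j=B_j$ for all $j>m$ unless $T_0<\zeta$, which has probability
$1/(m+1)$. The same bounds hold on the left.

The process $\Pi$ meets $(j-1,j]$ with probability $1/j$. So we can construct
$\Pi$, independently of $(D_0,S_0)$, such that for $j>m$ it meets
$\pm(j-1,j]$ exactly on $B_{\pm j}$. The probability that one of these
intervals contains two points is $O(1/m)$. This proves \eqref{dec}.

The bound on $\E|S_0|$ follows from $\tilde A_j\subset B_j$. The sum
$\bar D_0=\sum_{0<|j|\le m}\mathbf 1_{B_j}$ satisfies
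$\E|\bar D_0-D_0|\le2$ and $\E\bar D_0=\lambda-\lambda_1+O(1)$. A Bernoulli and
a Poisson variable of mean $1/|j|$ can be coupled at $L_1$-distance at most
$j^{-2}$. Summing over $j$ and adjusting the Poisson mean gives the last claim.
\end{proof}

The largest point $x_1$ of $\Pi$ makes the law of $\Sigma$ smooth, even given
the other variables. Let $\mathcal G$ be the $\sigma$-field generated by $D_0$,
$S_0$ and $\Pi\setminus\{x_1\}$.

\begin{lemma}\label{lem:smooth}
For every $\mathcal G$-measurable random variable $\xi$,
\[
\dtv\big((D_0,P,\Sigma+\xi),(D_0,P,\Sigma)\big)
\le C\big((1+\E|\xi|)/n\big)^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $x_2$ be the second largest point. Then $\Gamma=\log(r/x_2)$ has density
$te^{-t}$, so $\Pb(x_2\le m)=O(n^{-1/4})$. On $\{x_2>m\}$, the count $P$ is
determined by $\mathcal G$. Given $\mathcal G$, the point $x_1$ has the
decreasing density $1/(x\Gamma)$ on $(x_2,r)$. Its supremum is $\Lambda/r$,
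where $\Lambda=e^\Gamma/\Gamma$. A shift by $\xi$ therefore changes the
conditional law of $\Sigma$ by at most
$\min(1,|\xi|\Lambda/r)\le(|\xi|\Lambda/r)^{1/4}$ in total variation. Since
$\E\Lambda^{1/2}<\infty$ and $r\ge(n-1)/2$, the inequalities of Cauchy--Schwarz
and Jensen finish the proof.
\end{proof}

Apply the lemma with
\[
\xi=\frac12+S_0+\sum_{x\in\Pi\setminus\{x_1\},\,|x|>m}\sgn(x)\lceil|x|\rceil
-\sum_{x\in\Pi\setminus\{x_1\}}x .
\]
We have $\E|\xi|\le1/2+4m+\lambda_1$. On $\{x_1>m\}$, the integer
$[\Sigma+\xi]$ almost surely equals the expression for $S$ in \eqref{dec}.
Therefore
\begin{equation}\label{red}
\dtv\big((D,S),(D_0+P,[\Sigma])\big)=O(n^{-1/8}).
\end{equation}

\subsubsection{The dependence between count and sum}
For a signed measure $Q$ on $\mathbb Z$ write $\nabla Q=Q*(\delta_1-\delta_0)$.
Define the signed measure
\[
\eta=\int\big(\Law(\Sigma+x)-\Law(\Sigma)\big)\,\nu(dx).
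\]

\begin{lemma}\label{lem:stein}
We have
\[
\big\|\Law(P,\Sigma)-\Po_{\lambda_1}\otimes\Law(\Sigma)
-\nabla\Po_{\lambda_1}\otimes\eta\big\|=O(\log\log n/\log n).
\]
\end{lemma}

\begin{proof}
Let $F\subset\mathbb N_0\times\mathbb R$ be measurable, with sections
$F_s=\{j:(j,s)\in F\}$. By \cite[Lemma 1.1.1]{BHJ}, the Stein--Chen equation
\begin{equation}\label{sc}
\lambda_1g_s(j+1)-jg_s(j)=\mathbf 1_{F_s}(j)-\Po_{\lambda_1}(F_s),\qquad j\ge0,
\end{equation}
with $g_s(0)=0$, has a solution with $|g_s|\le C\lambda_1^{-1/2}$. Solving
\eqref{sc} recursively shows that $g_s$ is measurable in $s$. Let $\Delta(F)$
be the mass that $\Law(P,\Sigma)-\Po_{\lambda_1}\otimes\Law(\Sigma)$ gives to
$F$. By \eqref{sc} and the Mecke formula for Poisson processes,
\begin{equation}\label{mecke}
\Delta(F)=\E[\lambda_1g_\Sigma(P+1)-Pg_\Sigma(P)]
=\int\E[g_\Sigma(P+1)-g_{\Sigma+x}(P+1)]\,\nu(dx).
\end{equation}
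By Lemma \ref{lem:smooth}, the integrand is
$O(\lambda_1^{-1/2}(|x|/n)^{1/4})$. Hence $\|\Delta\|=O(\lambda_1^{-1/2})$.

Now replace $P$ in the integrand by a copy $P'$ independent of $\Sigma$. By
\eqref{shift}, the new integrand obeys the same bound. By the estimate on
$\|\Delta\|$, the two integrands also differ by $O(\lambda_1^{-1})$. The
integral thus changes by at most
\[
C\lambda_1^{-1/2}\int_0^1\min(\lambda_1^{-1/2},u^{1/4})\,\frac{du}u
=O(\lambda_1^{-1}\log\lambda_1),
\]
and it becomes $-\int\E g_s(P'+1)\,\eta(ds)$. Finally, multiply \eqref{sc} by
$j-\lambda_1$ and integrate against $\Po_{\lambda_1}$. The identity
$\E[P'f(P')]=\lambda_1\E f(P'+1)$ gives
$-\E g_s(P'+1)=\nabla\Po_{\lambda_1}(F_s)$. All bounds are uniform in $F$.
\end{proof}

\textbf{Proof of Theorem \ref{thm:all}.}
Let $Q=\Law(D_0+P)$, and let $[\eta]$ be the image of $\eta$ under rounding.
Since $D_0$ is independent of $\Pi$, Lemma \ref{lem:stein} and \eqref{red} give
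\begin{equation}\label{expan}
\big\|\Law(D,S)-Q\otimes\Law([\Sigma])-\nabla Q\otimes[\eta]\big\|
=O(\log\log n/\log n).
\end{equation}
By unimodality and Stirling's formula,
$\|\nabla\Po_t\|=2/\sqrt{2\pi t}+O(t^{-3/2})$. Consequently
$\|\nabla\nabla\Po_t\|\le\|\nabla\Po_{t/2}\|^2=O(1/t)$. Since
$Q-\Po_\lambda=(\Law(D_0)-\Law(P_0))*\Po_{\lambda_1}$, Lemma \ref{lem:dec}
yields
\begin{equation}\label{Q}
\|Q-\Po_\lambda\|=O(\lambda^{-1/2}),\qquad
\|\nabla Q-\nabla\Po_\lambda\|=O(\lambda^{-1}).
\end{equation}

Next, \eqref{shift} shows that $\kappa\le4$. It also shows that $\eta$, scaled
by $1/(n-1)$, has a density within $O(m/n)$ of $q_\alpha$ in $L_1$, and that
\[
\|q_\alpha(\cdot+y)-q_\alpha\|_1
\le8\int_{-\alpha}^{1-\alpha}\min(|x|,|y|)\frac{dx}{|x|}
=O(|y|\log(e/|y|)),\qquad |y|\le1 .
\]
Averaging $q_\alpha$ over consecutive intervals of length $1/(n-1)$ thus
changes it by $O(n^{-1}\log n)$ in $L_1$. Hence
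$\|[\eta]\|=\kappa(\alpha)+O(n^{-1/2})$.

The upper bound in \eqref{main1} now follows from \eqref{expan} and \eqref{Q}.
So does \eqref{main2}, because $Q\otimes\Law([\Sigma])$ is within $O(n^{-1/8})$
of $\Law(D)\otimes\Law(S)$ by \eqref{red}. Further,
\[
\kappa(\alpha)\ge\Big|\int e^{is}q_\alpha(s)\,ds\Big|
=|\E e^{i\sY_\alpha}|\,\Big|\int_{-\alpha}^{1-\alpha}\frac{e^{ix}-1}{|x|}dx\Big|
\ge e^{-1/4}\int_0^{1/2}\frac{1-\cos x}x\,dx>0 .
\]
If a product law is within $\varepsilon$ of $\Law(D,S)$, then its marginals are
within $\varepsilon$ of $\Law(D)$ and $\Law(S)$. The left side of \eqref{main2}
is then at most $3\varepsilon$. This proves the claim on product laws, and with
it the lower bound in \eqref{main1}. \qed

\subsubsection{Normal approximation}
We prove Theorem \ref{thm:normal}, no longer assuming $r\ge l$. Write
$\varrho=k/n+(n/\sigma)^3$, and let $d$ be the distance in the theorem.
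Considering $k$ above and below $n(\log n)^{-3/8}$ shows that
$\varrho=\Omega((\log n)^{-3/8})$. Let $P_\lambda$ have law $\Po_\lambda$ and
be independent of $\Sigma$, and put $X=k(P_\lambda+1)+\Sigma$. By Theorem
\ref{thm:all},
\[
\dtv(W_k(n),[X])=O((\log n)^{-1/2})=o(\varrho).
\]

Let $v=k\sqrt\lambda$ and $X'=k\lambda+v\sN+n\sY$, with independent terms. We
claim that
\begin{equation}\label{XX}
\dtv(X,X')=O(k/n)\qquad\text{for }k\le n/2 .
\end{equation}
In law, $n\sY$ is the sum of $r\sY$ and an independent non-negative variable of
mean $k$, namely the sum of the Poisson points in $(r,n]$. By the $L_1$ form of
the Berry--Esseen theorem \cite{Es}, there is a coupling with
$\E|P_\lambda-\lambda-\sqrt\lambda\sN|=O(1)$. So we may write $X=r\sY+R$ and
$X'=r\sY+R'$, where $\sY$ is independent of $(R,R')$ and $\E|R-R'|=O(k)$. Now
\eqref{dick} gives \eqref{XX}.

\emph{Upper bound.} We may assume $k\le n/2$ and $v\ge n$, since otherwise
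$\varrho$ is bounded away from zero. The density $\phi$ of $v\sN$ satisfies
\[
\|\phi(\cdot-y)-\phi+y\phi'-y^2\phi''/2\|_1\le C|y/v|^3 .
\]
Average this over $y$ with the laws of $n(\sY-1)$ and of $n\sN/\sqrt2$, whose
first two moments agree. We obtain $\dtv(X',\mu+\sigma\sN)=O((n/v)^3)$. Since
$\sigma\le2v$, this and \eqref{XX} give $d=O(\varrho)$.

\emph{Lower bound.} We compare characteristic functions at two frequencies.
Rounding changes the value at frequency $t$ by at most $|t|/2$. First,
\[
\E e^{i(X'-\mu)/\sigma}
=\exp\Big(-\frac{v^2}{2\sigma^2}+\int_0^{n/\sigma}\frac{e^{ix}-1-ix}x\,dx\Big).
\]
The modulus is at least $e^{-1/2}$. The argument is
$-\int_0^{n/\sigma}(x-\sin x)\,dx/x$. As $n/\sigma\le\sqrt2$, its absolute
value is less than $1$ and of exact order $(n/\sigma)^3$. The corresponding
value for $\mu+\sigma\sN$ is real. By \eqref{XX}, there are $C_1,C_2>0$ with
\begin{equation}\label{low1}
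d\ge C_1(n/\sigma)^3-C_2k/n-o(\varrho)\qquad\text{for }k\le n/2 .
\end{equation}
Second, $\E e^{2\pi iX/k}=\E e^{2\pi i\Sigma/k}$, which has modulus
$\Omega(k/n)$ by \eqref{dick}. The corresponding modulus for $\mu+\sigma\sN$ is
$e^{-2\pi^2\sigma^2/k^2}\le1/n$. So, for some $C_3>0$,
\begin{equation}\label{low2}
d\ge C_3k/n-O(1/k)-o(\varrho).
\end{equation}
Fix $\varepsilon\in(0,1/6)$ with $C_2\varepsilon\le C_1/2$. If
$k/n\le\varepsilon(n/\sigma)^3$, then $k\le n/2$, and \eqref{low1} gives
$d=\Omega(\varrho)$. Otherwise $k/n=\Theta(\varrho)$, so $1/k=o(\varrho)$, and
\eqref{low2} gives the same conclusion. \qed

\subsection{The weighted height}\label{sec:height}
Write $L=\log n$, $n'=n/L$ and $N=N_n$. In this section
$\sY=\sum_{i\ge1}\epsilon_i$, which is a Dickman variable. For large $n$,
\[
a(n')=b_n+o(1),\qquad L\le a(n')\le cL .
\]

Call $L(1-u)$ the \emph{position} of the key $u$. We use the notation of
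Section \ref{sec:limit} also for the tree. Put $s_i=L\epsilon_{N+i}$ for
$-N\le i\le1$. The initial cells are $J_i=(s_i,s_{i-1})$, $-N<i\le1$, and
$J_*=(0,s_1)$, with the same levels as before. Each cell is cut at the position
of the first key of the infinite sequence that falls into it. Given
$(\epsilon_i)_{i\le N+1}$, these cuts are independent and uniform in their
cells.

Let $\sT_J$ be the search tree formed by those of the first $n$ keys whose
position lies in the cell $J$. If it is non-empty, it is a subtree of the tree
of size $n$, and its root has $N+d(J)$ proper ancestors. Let $R_J$ be the
largest weighted depth of a node of $\sT_J$, measured in the whole tree, minus
$b_n+N$. We put $R_J=-\infty$ if $\sT_J$ is empty.

Let $\sE$ be the event that $\epsilon_{N+1}\ge n^{-1/4}$ and that the empirical
distribution function of $U_1,\dots,U_n$ is uniformly within $n^{-1/3}$ of the
identity. Since $s_1$ is uniform on $(0,1)$, the Dvoretzky--Kiefer--Wolfowitz
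inequality gives $\Pb(\sE^c)=O(n^{-1/5})$. On $\sE$, uniformly over all cells,
\begin{equation}\label{size}
|\sT_J|=n'|J|+O(n^{2/3}).
\end{equation}
In particular, on $\sE$ and for large $n$,
\[
|\sT_{J_i}|\le2n's_{i-1},\qquad n's_1/2\le|\sT_{J_*}|\le2n' .
\]
The first $N+1$ nodes of the rightmost path are then ancestors of the non-empty
tree $\sT_{J_*}$. Thus $\sH_n-b_n-N$ is the maximum of $R_J$ over the initial
cells.

\medskip\textbf{Proof of Theorem \ref{thm:height} (i).}
We have $|\sH_n-b_n-N|\le h_n+b_n+N$, and the right side is $O(L)$ in every
$L_p$. By the Cauchy--Schwarz inequality, $\sE^c$ contributes $o(1)$ to every
moment. We now work on $\sE$.

Condition on the order statistics of $U_1,\dots,U_n$ and on
$(\epsilon_i)_{i\le N+1}$. These determine $\sE$, and on $\sE$ the trees of the
initial cells are independent random binary search trees of known sizes. By
\eqref{reed}, the variables $X_J=|h(\sT_J)-a(|\sT_J|)|$ have conditional
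moments bounded by constants.

The labels of the ancestors of $\sT_{J_*}$ sum to at least $N-\sY$, and its own
labels exceed $1-1/L$. The size bounds therefore give
\begin{equation}\label{star}
-C-\sY-c\log(1/s_1)-X_{J_*}\le R_{J_*}\le C+X_{J_*}.
\end{equation}
Both bounds have bounded moments.

The labels in $\sT_{J_i}$ are at most $1-s_i/L$, and
$h(\sT_{J_i})\le a(n')+c\log(2s_{i-1})+X_{J_i}$. Put
$Y_i=c\log(s_{i-1}/s_i)+X_{J_i}$. Using $a(n')\ge L$ and $i\le1$, we get
\begin{equation}\label{up}
R_{J_i}\le C+c\log s_{i-1}+X_{J_i}-s_i\le C'+Y_i-s_i/2 .
\end{equation}
The variable $Y_1$ has bounded moments, because $\log s_0$ and $\log(1/s_1)$
are stochastically dominated by standard exponential variables. The points
$s_i$, $-N<i\le0$, form a Poisson process on $(1,L)$ with intensity $ds/s$.
Given a point at $s$, the logarithmic gap above it is again dominated by a
standard exponential variable. The Mecke formula yields, for $A\ge1$ and
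$p\ge1$,
\begin{equation}\label{tail}
\E\Big[\mathbf 1_{\sE}\sum_{i>-N:\,s_i>A}\frac{Y_i^p}{s_i}\Big]
\le C_p\int_A^\infty\frac{ds}{s^2}=\frac{C_p}A .
\end{equation}
Since $(y-s/2)_+^p\le2y^{p+1}/s$ for $y\ge0$, the bounds \eqref{up} and
\eqref{tail} show that $\max_i(R_{J_i})_+$ has bounded moments on $\sE$. With
\eqref{star}, this proves boundedness in $L_p$. The other claims follow because
$N$ is Poisson with mean $\log\log n$. \qed

\medskip\textbf{Proof of Theorem \ref{thm:height} (ii).}
By (i), it suffices to prove convergence in distribution.

\emph{Truncation.} By \eqref{up}, \eqref{tail} with $p=1$, and Markov's
inequality, with probability $1-O(1/A)-o(1)$ we have $R_{J_i}\le C'-A/4$ for
all $i$ with $s_i>A$. On the other hand, $R_{J_*}$ is tight by \eqref{star}.
Hence
\begin{equation}\label{trunc}
\lim_{I\to\infty}\limsup_{n\to\infty}
\Pb(\sH_n\text{ is attained in some }\sT_{J_i}\text{ with }i<-I)=0 .
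\end{equation}
Fix $I,K\ge0$. Let $\mathcal C$ be the finite family of cells of generation $K$
that lie in initial cells of level at least $-I$.

\emph{Independence.} Split $(0,1)$ at $1/\log L$ and $(\log L)/L$. The points
$\epsilon_i$ in the three parts are independent. Those in the upper part
determine $\sY$ up to an error tending to zero in probability. Those in the
middle part determine $N$ up to an error that is $o(\sqrt{\log L})$ in
probability. Those in the lower part determine $s_{-I-1},\dots,s_1$ with
probability tending to one. Hence $\sY$, the standardized $N$, and the family
$\mathcal C$ with its levels converge jointly to independent limits. The last
limit is the corresponding family of Section \ref{sec:limit}.

\emph{Heights.} In the limit model, let $y(J)$ be the largest $y_j$ whose ray
passes through $J$. Given the cells of generations at most $K$, the variables
$y(J)$, $J\in\mathcal C$, are independent, and
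\[
\Pb(y(J)\le y)=\E\exp\big(-e^{\theta d(J)}|J|^{c-1}Ze^{-\theta y}\big)
=\psi(y-d(J)-c\log|J|).
\]
In the tree, condition on the order statistics, on $(\epsilon_i)_{i\le N+1}$
and on the cells of generations at most $K$. With probability tending to one,
the trees $\sT_J$, $J\in\mathcal C$, are non-empty, and they are then
conditionally independent random binary search trees. By \eqref{size},
$a(|\sT_J|)-b_n-c\log|J|\to0$ in probability. By \eqref{corre} and the uniform
continuity of $\psi$, for each $j\in\mathbb Z$ the conditional probability of
$\{d(J)+h(\sT_J)-\lfloor b_n\rfloor\le j\}$ differs from
$\psi(j-\tau-d(J)-c\log|J|)$ by an amount tending to zero in probability.
Therefore, jointly with the convergence in the previous paragraph,
\begin{equation}\label{cells}
\big(d(J)+h(\sT_J)-\lfloor b_n\rfloor\big)_{J\in\mathcal C}
\to\big(\lceil\tau+y(J)\rceil\big)_{J\in\mathcal C}
\end{equation}
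in distribution.

\emph{Weights.} Let $J\in\mathcal C$. The labels of the $N+d(J)$ ancestors of
$\sT_J$ sum to $N+d(J)-\sY$, up to an error tending to zero in probability.
Indeed, the first $N-I$ ancestors lie on the rightmost path, and the boundedly
many others have tight positions. The labels in $\sT_J$ lie between
$1-(\sup J)/L$ and $1-(\inf J)/L$, and $h(\sT_J)/L\to c$ in probability. So the
largest weighted depth in $\sT_J$, minus $N+\lfloor b_n\rfloor$, differs from
\[
d(J)+h(\sT_J)-\lfloor b_n\rfloor-c\inf J-\sY
\]
by at most $c|J|$ plus an error tending to zero in probability. Likewise, in
the limit model, the supremum of $\lceil\tau+y_j\rceil-ct_j$ over the rays
through $J$ differs from $\lceil\tau+y(J)\rceil-c\inf J$ by at most $c|J|$.

Take maxima over $J\in\mathcal C$. If all these $\sT_J$ are non-empty, the
maximum in the tree equals the maximum over the initial cells of level at least
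$-I$, since labels are positive. Let $n\to\infty$, using \eqref{cells}, and
then $K\to\infty$, so that $\max_{J\in\mathcal C}|J|\to0$. By
\cite[Theorem 3.2]{Bi}, we obtain (ii) with $\sH_n$ and $G_\tau$ both
restricted to the initial cells of level at least $-I$. These restrictions of
$G_\tau$ increase to $G_\tau$ as $I\to\infty$, and they are tight by (i). So
$G_\tau$ is finite, and \eqref{trunc} removes the restriction. \qed

\subsection{The two conjectures}\label{sec:conj}\hfill

\medskip\textbf{Proof of Proposition \ref{prop:curv}.}
We use the following facts from Proposition 1 and Section 4.2 of \cite{AAS}.
The densities are smooth on $(0,1)$ and satisfy $f_t(x)=f_{1-t}(1-x)$. For
$t<1/2$ we have $f_t(1-)=0$ and $xf_t'(x)=-f_{2t}(x)$. Finally, $f_t$ is convex
for $t\le1/4$, and $f_{1/3}(x)=2(1-x)$.

For $1/4<t<1/2$ put $u=1-2t\in(0,1/2)$. Then
\[
-f_t'(x)=\frac{f_u(1-x)-f_u(1-)}{x}.
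\]
The right side is non-decreasing in $x$ if $f_u$ is convex, and non-increasing
if $f_u$ is concave. Thus $f_t$ is concave in the first case and convex in the
second. Since $u-1/3=-2(t-1/3)$, the claim for $u$ implies the claim for $t$.
The same identity shows that, starting from any $t\ne1/3$, the iterates of
$t\mapsto1-2t$ reach $(0,1/4]$ after finitely many steps. There the claim is
known. \qed

\medskip\textbf{Proof of Proposition \ref{prop:rrt}.}
Let $w_n$ be the weighted depth of the parent of node $n+1$. Then
$\mathcal Q_{n+1}=\mathcal Q_n+n+1+w_n$, and the conditional mean of $w_n$
given the tree of size $n$ is $\mathcal Q_n/n$. So $M_n=\mathcal Q_n/n-n$ is a
martingale, with $M_1=0$ and
\[
M_{n+1}-M_n=\frac{w_n-\mathcal Q_n/n}{n+1}.
\]
This gives $\E\mathcal Q_n=n^2$. The nodes $j\le n$ are ancestors of $n+1$
independently, with probabilities $1/j$. Hence
$\Var w_n=\sum_{j\le n}(j-1)=n(n-1)/2$. By the law of total variance,
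$v_n=\Var M_n$ satisfies
\[
v_{n+1}=v_n+\frac{n(n-1)/2-v_n}{(n+1)^2}.
\]
It follows that $v_n\le n/2$, and then that $v_{n+1}-v_n\to1/2$. Therefore
$\Var\mathcal Q_n=n^2v_n\sim n^3/2$. \qed

\end{document}
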